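\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title[Reconstruction of Stress Waves via Three Air-Coupled Sensors]{Single-Shot Reconstruction of Stress Waves and Any Number of Point Defects via Three Air-Coupled Sensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{indented}
\item[]
\end{indented}

\begin{abstract}
We prove that three microphones and one impact suffice to reconstruct the flexural wave field of a plate carrying any number of point defects. The model is a damped, unbounded Kirchhoff plate that radiates through the Rayleigh integral, with all multiple scattering retained. The impact location, the force history, and the number, positions, and impedances of the defects are unknown, and no baseline is used. For almost every impact point, any frequency band determines all of them. We describe the exceptional points exactly and show that a fourth microphone removes them. Both microphone counts are minimal. For almost every configuration of attached masses, the reconstruction error is at most proportional to the noise. When the array is scaled with its distance from the plate, the constant of proportionality stays bounded as that distance grows, even for subsonic waves. These theoretical results establish how few sensors are needed for remote structural health monitoring and nondestructive evaluation (SHM/NDE) of such plates.
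\end{abstract}

\section{Introduction}

Thin plates carry load in aircraft, vehicles, and civil structures, and hidden defects can shorten their service life considerably. Because defects scatter stress waves, many structural health monitoring (SHM) and nondestructive evaluation (NDE) techniques aim to observe these waves over the whole plate. Microphones are attractive for this purpose, since they need no contact and can record a single event.

Rivey \textit{et al}~\cite{Rivey} applied delay-sum beamforming to 30 microphones placed 0.52 m above a tapped aluminum plate. They obtained qualitative images of moving fronts, located impacts with errors of 14.5--51.5 mm, and located one attached mass with an error of 50.8 mm. Remote arrays have since been used to locate structural changes by comparison with earlier recordings~\cite{Flynn}. Quantitative images of plate motion and applied force are available from near-field acoustic holography~\cite{Maynard,Thomas,Force}. However, holography requires a dense array close to the surface, because the sound of a subsonic wave decays exponentially with height.

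The number of sensors needed to identify point objects has been studied in the inverse problems literature. For plates, Liu, Shi, and Wang~\cite{LSW} proved that $4M-1$ displacement sensors, no three collinear, determine $M$ point sources of frequency-independent strength from a frequency band. The counts of Ji and Liu~\cite{JiLiu} for acoustic point scatterers also grow linearly with $M$, and neglect multiple scattering. Mantile and Posilicano~\cite{MP} retain multiple scattering, using controlled sources and a sufficiently large, unspecified number of sensors. Measurement counts for biharmonic point defects are also the subject of a recent preprint~\cite{Tok}, whose full text was not available to us for comparison.

In this study, we show that the number of sensors need not grow with the number of defects, even when the sensors are remote and the excitation is unknown. Three microphones suffice for almost every impact point, and four suffice for all. Unlike the independent sources in~\cite{LSW}, our defects are all driven by one impact, and the proof exploits this. The reconstructed quantity is the plate displacement itself. Its error bound has no exponential dependence on the stand-off distance.

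The manuscript is arranged as follows. Section 2 presents the model, and Section 3 describes the measurement. Section 4 analyzes the sound of a point force on a pristine plate. Section 5 applies this analysis to impact localization, damage identification, and wave visualization. Section 6 gives conclusions and limitations.

\section{Theoretical background}

A delay-sum image is not a map of plate displacement. With the delays of~\cite{Rivey}, a motionless click at $X_0$, heard by a microphone at $M_n$, appears at pixel $X$ at time $(|X_0-M_n|+|X|-|X-M_n|)/c$, where $c$ is the speed of sound. It therefore produces moving fronts by itself. Holography, in turn, is impractical at the distance used there. For a 1.02 mm aluminum plate with bending stiffness $D$ and areal mass $m$, we have $\beta=\sqrt{D/m}\approx1.58$ m$^2$/s. At 5 kHz and height $H=0.52$ m, the sound of a free flexural wave is reduced by $\exp(-H\sqrt{\omega/\beta-\omega^2/c^2})\approx\rme^{-56}$. We instead use the sound radiated where forces act on the plate, and recover the waves from those forces.

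Let $s$ be the Laplace variable. An impact with transform $F(s)$ acts at $x_0$, and $J\geq0$ defects lie at $x_1,\dots,x_J$, all these points being distinct. The displacement obeys
\begin{equation}
(D\Delta^2+ms^2+\eta s)\,w=F\sum_{j=0}^Jq_j\delta_{x_j},\qquad q_0=1,
\label{plate}
\end{equation}
where $D$, $m$, and the damping coefficient $\eta$ are known and positive. Defect $j$ exerts the force $Fq_j=-sZ_j(s)w(x_j)$. Its impedance $Z_j$ may be any nonzero positive-real rational function. This covers masses ($Z_j=M_js$), springs, dampers, and resonators. We call the list $(x_0;x_1,Z_1,\dots,x_J,Z_J)$, up to relabeling of the defects, a \textit{configuration}.

With $G$ the Green function of the pristine plate, equation (\ref{plate}) becomes the multiple scattering system~\cite{Foldy,Evans}
\begin{equation}
w(x)=F\sum_{j=0}^Jq_jG(|x-x_j|),\qquad
\frac{q_j}{Z_j}+\sum_{i=0}^JsG(|x_j-x_i|)\,q_i=0
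\label{foldy}
\end{equation}
for $j\geq1$. The spatial Fourier transform of $sG$ is $(D|\xi|^4/s+ms+\eta)^{-1}$, whose real part is positive for $\mathrm{Re}\,s\geq0$, $s\neq0$. Hence the matrix $sG(|x_j-x_i|)$ has positive definite Hermitian part. Since $\mathrm{Re}(1/Z_j)\geq0$, the system is uniquely solvable there, apart from the finitely many imaginary zeros of the $Z_j$.

Microphone $n$ is at height $H_n>0$ above the point $y_n$, which we call its \textit{foot}. Neglecting the reaction of the air on the plate, it records $\rho_0s^2FP_n$, where $\rho_0$ is the air density and
\begin{eqnarray}
P_n=\sum_{j=0}^Jq_j\,k(|x_j-y_n|,H_n),\label{P}\\
k(|x|,H)=\int_{\mathbb R^2}G(|y-x|)\,
\frac{\exp(-s\sqrt{|y|^2+H^2}/c)}{2\pi\sqrt{|y|^2+H^2}}\,\rmd y.\label{k}
\end{eqnarray}
Damping makes $G$ decay exponentially. Thus $P_n$ is analytic for $\mathrm{Re}\,s>0$ and across the imaginary axis, except at finitely many points.

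For large $|s|$, put $\zeta=(s/\beta)\sqrt{1+\eta/(ms)}$ and $\kappa_\pm=\rme^{\pm\rmi\pi/4}\zeta^{1/2}$. The plate operator factors as $D(\Delta-\kappa_+^2)(\Delta-\kappa_-^2)$, which gives
\begin{equation}
G(r)=\langle K_0(\kappa r)\rangle,\qquad G(0)=\frac1{8D\zeta},\qquad
\langle f\rangle=\frac{f(\kappa_-)-f(\kappa_+)}{4\pi\rmi D\zeta}.
\label{G}
\end{equation}
Throughout, $K_0$ and $I_0$ are the modified Bessel functions.

\section{Measurement setup}

We call an array \textit{admissible} if its feet are not collinear and its heights are not all equal. A planar sound camera becomes admissible when it is tilted slightly. One impact is recorded for $s=\rmi\omega$, with $\omega$ in a band $B=[\omega_1,\omega_2]$, $0<\omega_1<\omega_2$. We assume that $F\neq0$ almost everywhere on $B$.

Suppose that a second configuration and force, marked by primes, give the same recordings. Eliminating the forces, as in blind channel identification~\cite{Xu}, yields
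\begin{equation}
P_nP'_l=P_lP'_n\qquad\mbox{for all }n,l.
\label{cross}
\end{equation}
This identity extends from $B$ by analytic continuation. We will examine it at large complex $s$, but the physical model needs to be valid only on $B$.

For each foot $y_n\neq x_0$, let $S_n$ be the reflection of the plate in the line through $x_0$ and $y_n$. Let $\Lambda(x_0)$ be the order of the group generated by these reflections. It is finite exactly when all angles between the lines are rational multiples of $\pi$. For an admissible array, $\Lambda\geq4$.

\section{Analytical studies on pristine plates}

In this section we show that the terms of (\ref{cross}) can be compared one by one. Propagation through air produces factors $z^t:=\rme^{-st/c}$, whereas propagation along the plate produces exponentials in $s^{1/2}$.

\subsection{Effects of acoustic delay}

Let $\mathcal S$ be the ring of functions that are analytic and bounded by $\exp(C|s|^{1/2})$ for $|s|\geq s_0$ and $|\arg s|\leq3\pi/4$, for some $C$ and $s_0$. Let $\mathcal W\subset\mathcal S$ consist of those that continue to all values of $\arg s$, with such a bound on every bounded range of $\arg s$. Write $Tf(s)=f(s\rme^{2\pi\rmi})$ for continuation once around infinity. The map $T$ preserves $\mathcal W$ and sends nonzero functions to nonzero functions. By (\ref{G}), $G(r)\in\mathcal W$. By Cramer's rule, each $q_j$ is a ratio of elements of $\mathcal W$.

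\begin{lemma}\label{L1}
If a finite sum $\sum f_iz^{t_i}$ vanishes, with $f_i\in\mathcal S$ and distinct real $t_i$, then every $f_i$ vanishes.
\end{lemma}

\begin{pf}
This is a classical argument of Carlson type. Suppose that $f$ is the nonzero coefficient with the smallest exponent. Then $f=O(\rme^{-\epsilon s})$ on the positive axis for some $\epsilon>0$. The function $\phi(s)=f(s+2s_0)\exp(-s^{3/5})$ is bounded for $|\arg s|\leq3\pi/4$. The product $\phi(s)\rme^{\epsilon(1-\rmi)s}$ has exponential type and is bounded on the rays $\arg s=0$ and $3\pi/4$. By the Phragm\'en--Lindel\"of principle it is bounded between them, so $|\phi(\rmi y)|\leq C\rme^{-\epsilon y}$ for $y>0$. But a nonzero bounded analytic function in the right half-plane satisfies $\int\log|\phi(\rmi y)|(1+y^2)^{-1}\rmd y>-\infty$~\cite{Koosis}, a contradiction.
\end{pf}

Next we split the sound into a part delayed by the height $H$ and a part delayed by the slant distance $R=\sqrt{r^2+H^2}$.

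\begin{lemma}\label{L2}
There are $a\in\mathcal S$ and $b,A_+,A_-\in\mathcal W$ such that
\begin{equation}
k(r,H)=bz^H+az^R,\qquad Ta=a+A_+z^{-(R+H)}+A_-z^{-(R-H)}.
\label{split}
\end{equation}
Always $A_+\neq0$. If $r>0$ then $A_-\neq0$, and if $r=0$ then $b=A_-=0$.
\end{lemma}

\begin{pf}
Take $s$ large and positive. In (\ref{k}), put $\rho=|y|$ and $t=\sqrt{\rho^2+H^2}$. Averaging over the polar angle with the addition theorem~\cite{Watson} gives
\[
k=\int_H^\infty\langle I_0(\kappa\min(r,\rho))\,K_0(\kappa\max(r,\rho))\rangle\,z^t\,\rmd t .
\]
Let $\gamma=(s/c)\sqrt{1-c^2\kappa^2/s^2}$, so that $\gamma-s/c$ is analytic and bounded near infinity. We have
\begin{equation}
\int_h^\infty I_0(\kappa\sqrt{t^2-h^2})\,z^t\,\rmd t=\frac{\rme^{-\gamma h}}{\gamma}.
\label{lap}
\end{equation}
This transform is tabulated for $h>0$~\cite{AS}. Both sides are entire in $h$, so it also holds for $h=-H$. For $r>0$ it gives the splitting
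\[
bz^H=\langle K_0(\kappa r)\rme^{-\gamma H}/\gamma\rangle,\qquad
az^R=\int_R^\infty\langle W\rangle z^t\,\rmd t,
\]
with $W=I_0(\kappa r)K_0(\kappa\rho)-K_0(\kappa r)I_0(\kappa\rho)$. For $r=0$ we take $b=0$ and $W=K_0(\kappa\rho)$. In both cases $b\in\mathcal W$.

The function $K_0(v)+I_0(v)\log v$ is even and entire of exponential type. Therefore
\[
W=-\frac12I_0(\kappa r)I_0(\kappa\rho)\,[\log(t-H)+\log(t+H)]+W_1,
\]
where $W_1$ is entire in $t$ and $\kappa^2$, except for an added term $-I_0(\kappa\rho)\log\kappa$ when $r=0$. The entire factors are bounded by $\exp(C|s|^{1/2}(1+|t|))$. For $|\arg s|\leq3\pi/4$ we may therefore rotate the path to $\arg(t-R)=-\arg s$, which crosses no branch point. On this path $|z^{t-R}|=\rme^{-|s||t-R|/c}$, and hence $a\in\mathcal S$.

To continue further, write the integral containing $\log(t-h)$, for $h=\pm H$, as $\int_h^\infty-\int_h^R$. The second part is single-valued in $s$. In the first, the path turns once clockwise about $h$ as $\arg s$ increases by $2\pi$, so the logarithm changes by $-2\pi\rmi$. Integrals of the entire terms do not change. By (\ref{lap}), for $r>0$ we obtain (\ref{split}) with
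\[
A_\pm=\rmi\pi\,\langle I_0(\kappa r)\,\rme^{\pm(\gamma-s/c)H}/\gamma\rangle .
\]
For $r=0$, the change of $\log\kappa$ by $\rmi\pi$ cancels $A_-$ and leaves $A_+$ as stated.

If $r>0$, then $I_0(\kappa_-r)$ exponentially dominates $I_0(\kappa_+r)$ on the ray $\arg s=\pi/4$, so $A_\pm\neq0$. If $r=0$, then $A_+=0$ would mean $\rme^{(\gamma_--\gamma_+)H}=\gamma_-/\gamma_+$, where $\gamma_\pm=\gamma(\kappa_\pm)$. The polynomial $\gamma_+^2\gamma_-^2=(s/c)^4+\zeta^2$ has a nonzero root. Only one of $\gamma_\pm$ vanishes there, because $\gamma_+^2+\gamma_-^2=2s^2/c^2$. On continuation toward this root, the ratio tends to zero or infinity, while the exponential has a finite nonzero limit. Thus $A_+\neq0$.
\end{pf}

\subsection{Effects of microphone height}

The next lemma explains why unequal heights allow the unknown force to be eliminated.

\begin{lemma}\label{L3}
Let $H\neq\tilde H$ and let $(r_i,\tilde r_i)$ be finitely many distinct pairs. If $\sum_if_i\,k(r_i,H)\,k(\tilde r_i,\tilde H)=0$ with $f_i\in\mathcal W$, then every $f_i$ vanishes.
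\end{lemma}

\begin{pf}
Discard the zero $f_i$ and suppose that some remain. Let $\lambda$ be the largest value of $R_i+\tilde R_i$, attained on the index set $I$. Within $I$, the $R_i$ are distinct, and so are the $\tilde R_i$. Expand the products by (\ref{split}). Every nonzero term containing $b_i$ or $\tilde b_i$ has exponent below $\lambda$. Lemma \ref{L1} thus gives $\sum_If_ia_i\tilde a_i=0$. Applying $T$ and multiplying by $z^\lambda$, we find
\[
\fl\sum_I(Tf_i)\,(a_iz^{R_i}+A_{+i}z^{-H}+A_{-i}z^{H})\,
(\tilde a_iz^{\tilde R_i}+\tilde A_{+i}z^{-\tilde H}+\tilde A_{-i}z^{\tilde H})=0 .
\]
Let $e$ be the smallest of the numbers $R_i-\tilde H$ and $\tilde R_i-H$ for $i\in I$. Then $e<\lambda$, and $e$ is attained at most once in each of the two lists. By Lemma \ref{L1}, the coefficient of $z^e$ vanishes. This has the form
\[
\chi a_i+\tilde\chi\tilde a_j+\chi_0=0,\qquad\chi,\tilde\chi,\chi_0\in\mathcal W .
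\]
Here $\chi=(Tf_i)\tilde A_{+i}\neq0$ if some $R_i$ equals $e+\tilde H$, and $\chi=0$ otherwise. Likewise, $\tilde\chi\neq0$ exactly when some $\tilde R_j$ equals $e+H$. At least one of them is nonzero.

Apply $T$ again. Apart from terms of exponent zero, we obtain
\[
\fl[(T\chi)A_{+i}+(T\tilde\chi)\tilde A_{+j}]\,z^{-(e+H+\tilde H)}
+(T\chi)A_{-i}\,z^{-(e+\tilde H-H)}+(T\tilde\chi)\tilde A_{-j}\,z^{-(e+H-\tilde H)} .
\]
If only one of $\chi,\tilde\chi$ is nonzero, the first term is nonzero and no other term shares its exponent. If both are nonzero, then $R_i-H=e+\tilde H-H$ and $\tilde R_j-\tilde H=e+H-\tilde H$ are nonnegative and different. The larger is positive, so its coefficient is nonzero by Lemma \ref{L2}, and again no other term shares its exponent. Both cases contradict Lemma \ref{L1}.
\end{pf}

\section{Applications to NDE/SHM}

We now use these results to (i) locate the impact, (ii) identify the defects, and (iii) reconstruct the wave field from noisy data.

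\subsection{Identification of impact location}

\begin{theorem}\label{T1}
For an admissible array, any two configurations satisfying (\ref{cross}) have the same impact point.
\end{theorem}

\begin{pf}
Let $Q_n(r)$ be the sum of the $q_j$ with $|x_j-y_n|=r$, and let $Q=\sum_{j=0}^Jq_j$. Given $n$, choose $l$ with $H_l\neq H_n$. Insert (\ref{P}) in (\ref{cross}) and clear denominators. Lemma \ref{L3} gives $Q_n(r)Q'_l(\tilde r)=Q'_n(r)Q_l(\tilde r)$ for all $r$ and $\tilde r$. Summing over $\tilde r$, we obtain
\begin{equation}
Q_n(r)\,Q'=Q'_n(r)\,Q .
\label{sums}
\end{equation}

From now on, let $s\to\infty$ along $\arg s=\pi/4$. On this ray $0<\mathrm{Re}\,\kappa_+<\mathrm{Re}\,\kappa_-$, and both real parts and their difference have order $|s|^{1/2}$. By (\ref{G}), for fixed $r>0$,
\begin{equation}
g(r):=G(r)/G(0)\sim\rmi\sqrt{2/(\pi\kappa_+r)}\;\rme^{-\kappa_+r}.
\label{g}
\end{equation}
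Indexing the defects by their positions, we rewrite (\ref{foldy}) as
\begin{equation}
q_x=\tau_x\psi_x,\qquad\psi_x=g(|x-x_0|)+(\Gamma q)_x,\qquad
\tau_x=-\frac{Z_x}{Z_x+Z_p}.
\label{tau}
\end{equation}
Here $\Gamma$ has entries $g(|x-\tilde x|)$ off the diagonal and zeros on it, and $Z_p=1/(sG(0))\to8\sqrt{Dm}$. Since $\mathrm{Re}\,Z_x\geq0$, each $\tau_x$ is bounded. The triangle inequality and (\ref{g}) give
\[
g(|x-\tilde x|)\,g(|\tilde x-x_0|)/g(|x-x_0|)=O(|s|^{-1/4}).
\]
The linear system for the ratios $\psi_x/g(|x-x_0|)$ therefore has a matrix tending to the identity, and
\begin{equation}
\psi_x=g(|x-x_0|)\,(1+o(1)).
\label{psi}
\end{equation}
In particular $q_x\to0$ and $Q\to1$. By (\ref{sums}), the measure
\begin{equation}
\nu=\frac1Q\sum_{j=0}^Jq_j\delta_{x_j}-\frac1{Q'}\sum_{j=0}^{J'}q'_j\delta_{x'_j}
\label{nu}
\end{equation}
has zero weight on every circle centered at a foot, including circles of radius zero. So does its limit $\delta_{x_0}-\delta_{x'_0}$. Thus $x_0$ and $x'_0$ have equal distances from three non-collinear points, and they coincide.
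\end{pf}

\subsection{Identification of pre-existing damage}

\begin{theorem}\label{T2}
For an admissible array, let two configurations with $J$ and $J'$ defects satisfy (\ref{cross}).
\begin{itemize}
\item[(a)] If $J'=0$, then $J=0$. Thus damage is detectable from every impact point.
\item[(b)] If $J+J'<\Lambda(x_0)$, the configurations are identical. Equal recordings then imply $F=F'$ and $w=w'$ on $B$.
\end{itemize}
The bound in (b) is sharp: whenever $\Lambda(x_0)$ is finite, two different configurations of $\Lambda(x_0)/2$ masses give equal recordings.
\end{theorem}

\begin{pf}
By Theorem \ref{T1}, $x_0=x'_0$. Suppose that the configurations differ. Use (\ref{tau}) on the union of the two sets of sites, with $Z_x=0$ where a defect is absent. Estimate (\ref{psi}) still applies. Subtraction gives
\[
(1-\tau\Gamma)(q-q')=h,\qquad h_x=(\tau_x-\tau'_x)\psi'_x,
\]
where $\tau$ is diagonal. Since $\tau\Gamma\to0$, we have $q-q'=h+o(\|h\|)$. Regarding $h$ as a measure, we obtain from (\ref{nu})
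\[
\nu=h-\Big(\sum_xh_x\Big)\delta_{x_0}+o(\|h\|).
\]

The difference $\tau_x-\tau'_x$ is meromorphic at infinity. It vanishes if $Z_x=Z'_x$, and otherwise it is asymptotic to a nonzero multiple of a power of $s$. Let $d>0$ be the least distance from $x_0$ to a site with $Z_x\neq Z'_x$. By (\ref{g}) and (\ref{psi}), the entries of $h$ at greater distances are exponentially smaller than $\|h\|$. Along a subsequence, $h/\|h\|$ therefore converges to a nonzero measure $h^*$ on the circle $|x-x_0|=d$. The measure
\begin{equation}
\nu^*=h^*-\Big(\sum_xh^*_x\Big)\delta_{x_0}
\label{nustar}
\end{equation}
again has zero weight on every circle centered at a foot.

Consequently, $\nu^*$ annihilates the functions $1$ and $|x-y_n|^2$. Because $x_0$ is an affine combination of the feet, $|x-x_0|^2$ lies in the span of these functions. Integrating it against $\nu^*$ gives
\begin{equation}
\sum_xh^*_x=0,\qquad\nu^*=h^*.
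\label{zero}
\end{equation}

For (a), suppose $J'=0$. A nonzero positive-real rational function is asymptotic to a positive multiple of $s$, $1$, or $1/s$. Hence $\arg(-\tau_x)$ tends to $0$ or $-\pi/4$. On the circle, $h_x=\tau_xg(d)$, so the nonzero $h^*_x$ lie in one sector of opening $\pi/4$. They cannot sum to zero, which contradicts (\ref{zero}).

For (b), a circle about $y_n\neq x_0$ that passes through a point $x$ of the circle $|x-x_0|=d$ meets it exactly in $\{x,S_nx\}$. Thus $h^*(S_nx)=-h^*(x)$. It follows that $h^*$ changes sign under every reflection in the group and is invariant under every rotation in it. No nontrivial group element fixes a point of the support, so the support has at least $\Lambda(x_0)$ points. All are defect sites, and hence $J+J'\geq\Lambda(x_0)$. This proves the first claim of (b). Moreover, $P_n\not\equiv0$, since otherwise Lemma \ref{L3} would give $Q\equiv0$. Equal recordings therefore give $F=F'$, and (\ref{foldy}) gives $w=w'$.

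For sharpness, choose a point on none of the mirror lines of the group. Place equal masses on its orbit under the $\Lambda/2$ rotations. Every $S_n$ maps this configuration onto the same, disjoint, mirror configuration, while fixing the impact and microphone $n$. A microphone above $x_0$ is fixed by all the reflections. The recordings therefore agree.
\end{pf}

The same finite reflection groups obstruct the inversion of circular means, as shown by Agranovsky and Quinto~\cite{AQ}, and the counterexample adapts that obstruction. In their setting no finite set of centers is sufficient. Here three can be, because the leading difference between two configurations lies on a single circle.

\begin{corollary}
Three admissible microphones determine every configuration whose impact point lies outside a fixed set of zero area. Almost every array of four microphones determines every configuration. Neither count can be reduced.
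\end{corollary}

\begin{pf}
The points from which $y_1$ and $y_2$ are seen at a given directed angle modulo $\pi$ lie on a circle or line through these feet. Thus the set $E$ on which $\Lambda$ is finite lies in countably many curves.

Now let the angle of the triangle $y_1y_2y_3$ at $y_3$ be an irrational multiple of $\pi$. A rational-angle curve for $(y_1,y_2)$ is then not the circumcircle, so it meets each such curve for $(y_1,y_3)$ in at most two points. Hence $E$ is countable. A point of $E$ remains exceptional after adding $y_4$ only if $y_4$ lies on one of countably many lines through it. Almost every $y_4$ avoids all these lines.

Two microphones cannot distinguish a configuration from its reflection in a line through their feet. For three non-collinear feet, the base point of an altitude has $\Lambda=4$. The counterexample above applies there, whatever the heights.
\end{pf}

For an impact of finite duration, $F$ is entire. The recordings then determine the force history and the displacement at all times.

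\subsection{Visualization of stress waves from noisy recordings}

We now take the defects to be masses. A configuration is a point $\theta=(x_0;x_j,M_j)$ of a connected open set $U_J\subset\mathbb R^{3J+2}$. Let the search set $\Theta$ be a compact subset of the disjoint union of $U_0,\dots,U_{J_*}$, where $J_*\geq1$ is arbitrary. Let $\mathrm{dist}(\theta,\theta')$ be the Euclidean distance minimized over relabelings, or 1 if $J\neq J'$. Norms are taken in $L^2(B)$, and $P=(P_n)$.

After division by $\rho_0s^2$, the data $v$ satisfy $\|v-FP(\theta)\|\leq\varepsilon\|FP(\theta)\|$, where $\varepsilon$ is the relative noise and $F\in L^2(B)$. A \textit{fit} is any $\theta'\in\Theta$ and $F'\in L^2(B)$ for which $\|v-F'P(\theta')\|$ obeys the same bound. A least-squares minimizer is a fit. Eliminating $F'$ from the least-squares problem gives a matched-field beamformer~\cite{MFP},
\[
\theta'\in\mathop{\rm argmax}_{\vartheta\in\Theta}\int_B
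\frac{|P(\vartheta)^*v|^2}{|P(\vartheta)|^2}\,\rmd\omega,\qquad
F'=\frac{P(\theta')^*v}{|P(\theta')|^2}.
\]
The image $w'$ then follows from (\ref{foldy}).

\begin{theorem}\label{T3}
(a) Fix an admissible array of three microphones. For almost every $\theta\in\Theta$ there are $C,\varepsilon_0>0$ such that, for $\varepsilon\leq\varepsilon_0$, every fit has $J'=J$ and
\begin{equation}
\fl\mathrm{dist}(\theta,\theta')\leq C\varepsilon,\qquad
\|F'-F\|_{B_0}\leq C\varepsilon,\qquad
\sup_x\|w'(x)-w(x)\|_{B_0}\leq C\varepsilon .
\label{bound}
\end{equation}
Here $B_0\subset B$ is any fixed closed set avoiding the finitely many zeros of the vector $P(\theta)$. The constants may depend on $\theta$, $F$, $\Theta$, the plate, the array, and the bands.

(b) Let $y_n=Lu_n$ and $H_n=L\sqrt{1-|u_n|^2}$, with $u_1=0$ and $0<|u_2|,|u_3|<1$. Let the angle $\alpha$ between $u_2$ and $u_3$ satisfy $p\alpha\notin\pi\mathbb Z$ for $p=1,\dots,2J_*$. For almost every $\theta$, the conclusion of (a) holds for all sufficiently large $L$, with $C$ and $\varepsilon_0$ independent of $L$. Here $B_0$ avoids the zeros of the limit (\ref{far}).

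(c) The conclusion of (a) also holds for all sufficiently large clamped plates $\ell\Omega$ set in a rigid baffle, when their Green function replaces $G$. Here $\Omega$ is any bounded open set containing the origin.
\end{theorem}

\begin{pf}
(a) We use the principle that an injective map with injective derivative is Lipschitz stable on finite-dimensional compact sets (compare~\cite{Bourgeois}). Write $P\wedge P'$ for the vector with entries $P_nP'_l-P_lP'_n$. The map $P$ is real-analytic on $U_J$: the function $G(r)$ is analytic for $r>0$, and $k$ is the convolution of the integrable $G$ with a kernel that is analytic and bounded in a strip. Hence the Gram matrix
\[
\mathcal M_{ij}(\theta)=\mathrm{Re}\int_B(P\wedge\partial_iP)^*(P\wedge\partial_jP)\,\rmd\omega
\]
is real-analytic as well.

Suppose that $\det\mathcal M\equiv0$. On some open set where its rank is maximal, $\mathcal M$ has a smooth unit null vector field. Follow this field from a point with $\Lambda(x_0)=\infty$. Along the curve, $P\wedge\dot P=0$. For a short time, the ratios $P_n/P_1$ are therefore constant on a frequency interval where $P_1\neq0$. This gives (\ref{cross}) for different configurations and contradicts Theorem \ref{T2}. Thus $\det\mathcal M\neq0$ almost everywhere.

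Fix $\theta$ with $\det\mathcal M\neq0$ and $\Lambda(x_0)=\infty$, and put $\Phi(\theta')=F\,P(\theta)\wedge P(\theta')$. This map vanishes only at relabelings of $\theta$, and its derivative is injective there. Taylor's formula near these points and compactness elsewhere give
\begin{equation}
\|\Phi(\theta')\|\geq c_0\,\mathrm{dist}(\theta,\theta'),\qquad\theta'\in\Theta,
\label{lower}
\end{equation}
for some $c_0>0$. For a fit, $\mathcal E=F'P(\theta')-FP(\theta)$ has norm at most $2\varepsilon\|FP(\theta)\|$, and $\Phi(\theta')=-\mathcal E\wedge P(\theta')$. This proves the first bound in (\ref{bound}), and $J'=J$ for small $\varepsilon$. The second follows from
\[
(F'-F)P(\theta')=\mathcal E-F\,[P(\theta')-P(\theta)],
\]
since $|P(\theta')|$ is then bounded below on $B_0$. The third follows from (\ref{foldy}), since the $q_j$ are smooth in $\theta$, and $G$ and $\nabla G$ are bounded, their Fourier transforms being integrable.

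This argument tolerates perturbations. Suppose that $P$ and its first $\theta$-derivatives change by at most $\delta$, uniformly on $B$ and near $\Theta$. The change in $\Phi$ vanishes at $\theta$, so it is at most $C\delta\,\mathrm{dist}(\theta,\theta')$. For small $\delta$, inequality (\ref{lower}) persists with $c_0/2$, and (\ref{bound}) holds with uniform constants.

(b) Multiply $P$ and $v$ by $2\pi L\rme^{sL/c}$, which leaves the relative noise unchanged. On $B$, the rescaled Rayleigh kernel of microphone $n$ and its gradient are bounded on the plate, uniformly for large $L$. They converge locally uniformly to $\rme^{su_n\cdot y/c}$ and its gradient. Since $G$ decays exponentially, dominated convergence shows that the rescaled $P_n$ converges, with its first derivatives, to
\begin{equation}
P_n^\infty=\frac{\sum_jq_j\,z^{-u_n\cdot x_j}}{D(s|u_n|/c)^4+ms^2+\eta s}.
\label{far}
\end{equation}
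It suffices to show that (\ref{cross}) for $P^\infty$ forces equal configurations when $J,J'\leq J_*$. The proof of (a) then applies to $P^\infty$, and the perturbation argument covers all large $L$.

Take $l=1$ in (\ref{cross}). Since $u_1=0$, Lemma \ref{L1} shows that the measure (\ref{nu}) has zero weight on every line perpendicular to $u_2$ or $u_3$. Passing to the limit gives $x_0=x'_0$. If the configurations differ, we obtain the measure (\ref{nustar}) as before, now with zero weight on these lines.

Form a graph on the support of $h^*$, joining two points by an edge of type $n$ if their chord is perpendicular to $u_n$. A point $x$ with no edge of type $n$ must be balanced by the weight at $x_0$, so $x-x_0\perp u_n$. Each component is a cycle or path with alternating edge types and $p\leq2J_*$ vertices. Two successive edges rotate a point by $\pm2\alpha$, so a cycle requires $p\alpha\in2\pi\mathbb Z$. For a path, we may assume by symmetry that the first vertex lacks type 2. The polar angles of the vertices, measured from $u_2$, are then
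\[
\pi/2,\quad\pi/2+2\alpha,\quad\pi/2-2\alpha,\quad\pi/2+4\alpha,\quad\dots\pmod\pi .
\]
The last vertex must have angle $\pi/2$ if $p$ is even, and $\pi/2+\alpha$ if $p$ is odd. In every case $p\alpha\in\pi\mathbb Z$, contrary to the hypothesis.

(c) Let $G_\ell(y,x)$ be the clamped Green function. Choose a smooth cutoff $\varphi$, compactly supported in $\Omega$ and equal to 1 near the origin. For $x$ in a bounded set and large $\ell$, the difference
\[
\phi(y)=G_\ell(y,x)-\varphi(y/\ell)\,G(|y-x|)
\]
solves the clamped problem with a load $f$ supported where the cutoff varies. Both $f$ and $\nabla_xf$ are exponentially small in $\ell$. The imaginary and real parts of the energy identity give, in spatial $L^2$ norms,
\[
\eta\omega\|\phi\|\leq\|f\|,\qquad
D\|\Delta\phi\|^2\leq m\omega^2\|\phi\|^2+\|f\|\,\|\phi\| .
\]
Extending by zero and using $H^2(\mathbb R^2)\subset L^\infty$, we find that $\phi$ and $\nabla_x\phi$ are uniformly exponentially small. Reciprocity gives the same for $\nabla_y\phi$ on bounded sets. The plate area grows only as $\ell^2$. Hence the coefficients of (\ref{foldy}) and the Rayleigh integrals converge, with their first derivatives, to those of the unbounded plate. The perturbation argument completes the proof.
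\end{pf}

No step requires the band to contain supersonic waves. Part (b) therefore applies to waves whose own sound field is exponentially small at the microphones.

\section{Conclusions}

This study showed that a single unknown impact, heard by three microphones, determines the impact point and reveals whether point damage is present. Outside an explicit null set of impact points, it also determines any number of defects and the full flexural wave field. Four microphones in general position leave no exceptions, and both counts are minimal. For almost every configuration of masses, the error is at most linear in the relative noise, uniformly at large stand-off distances.

These results concern a model, and no experiment or simulation was performed. The plate parameters are assumed known, and air loading and room echoes are neglected. The defects exert point forces only, so extended cracks and blocks comparable to a wavelength are not covered. The constants in Theorem \ref{T3}, including the required plate size, are not explicit and may be large for close defects or narrow bands. We therefore claim no accuracy in millimeters for the specimen of~\cite{Rivey}. Further work should evaluate these constants, develop an efficient search for the nonconvex fit, and compare the reconstructed fields with laser vibrometry.

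\end{document}
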